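\documentclass{amsart}
\allowdisplaybreaks
\usepackage{amssymb,slashed,enumerate,upgreek,hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Hp}{\mathcal H^+}
\newcommand{\Hm}{\mathcal H^-}
\newcommand{\Ip}{\mathcal I^+}
\newcommand{\Uh}{U_{\rm hor}}
\newcommand{\Ui}{U_{\rm inf}}
\newcommand{\Tr}{\mathfrak T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\jo}{\langle\omega\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The threshold for the blue-shift at the Kerr event horizon]{Angular Momentum Barriers and the Sharp Threshold for the Blue-Shift Instability at the Kerr Event Horizon}
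\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of the wave equation on a subextremal Kerr exterior with vanishing radiation field on the future event horizon. Dafermos and Shlapentokh-Rothman found particular polynomially decaying data at future null infinity for which the local energy at the horizon is infinite. We show that every tail of this kind has that effect, and we determine the threshold. No symmetry, genericity or bound on the angular modes is assumed.

Our first theorem shows that if the solution is $W^{1,p}$, $p>1$, or H\"older continuous near a single point of the horizon, then the energy radiated after retarded time $\tau$ is bounded, up to an exponentially small error, by the energy at frequencies above $b\tau/\log\tau$. For solutions with finite local energy along the horizon, any $b$ below half the surface gravity is admissible. In particular, $H^\infty$ data which do not decay superpolynomially are singular at every point of the horizon, and the same is true of $H^s$ data whose $L^2$ tail is not $o((\log\tau/\tau)^s)$. Our second theorem shows that these rates, and the constant, are optimal.
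\end{abstract}

\maketitle

\section{Introduction}

A wave which is traced backwards in time along the event horizon of a black hole is shifted to the blue. Consider a pulse with frequency of order one which reaches future null infinity $\Ip$ at retarded time $\tau$, and suppose that nothing crosses the future event horizon $\Hp$. In backwards evolution, part of the pulse is transmitted to the past horizon $\Hm$. It arrives at Kruskal distance $e^{-\kappa\tau}$ from $\Hp$, where $\kappa$ is the surface gravity, so its local $H^1$ norm is amplified by $e^{\kappa\tau/2}$.

There is a competing effect. If the pulse has large angular momentum $\ell$, it must tunnel through a centrifugal barrier reaching out to $r\sim\ell$, and its amplitude drops by a factor of roughly $\ell^{-\ell}$. Heuristically, the two effects balance when
\begin{equation}\label{balance}
\ell\log\ell=\tfrac12\kappa\tau .
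\end{equation}

Dafermos and Shlapentokh-Rothman \cite{DSR} turned the first effect into a theorem about the wave equation
\begin{equation}\label{wave}
\Box_g\psi=0
\end{equation}
on any subextremal Kerr spacetime. By adding translates of one pulse at carefully chosen times, they constructed data on $\Ip$, decaying at an arbitrarily fast polynomial rate, for which $\psi$ has infinite local energy at $\Hp$. Such a construction does not say whether a \emph{given} tail is singular.

The purpose of this paper is to show that \eqref{balance} governs all solutions. Write $F=\partial_u\upphi_{\Ip}$ for the derivative of the radiation field along $\Ip$, and let $\mathcal R(\tau)$ be the $L^2$ norm of $F$ over $\{u\ge\tau\}$. Thus $\mathcal R(\tau)^2$ is the energy radiated after time $\tau$. Our first result is the following (see Section~\ref{secblow} for the precise version).

\begin{introtheorem}[rough statement]
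Let $\psi$ be a finite-energy solution on a subextremal Kerr exterior with vanishing radiation field on $\Hp$. Suppose that $\psi$ is $W^{1,p}$ for some $p>1$, or H\"older continuous, near one point of $\Hp$. Then, for some $b>0$, $\mathcal R(\tau)$ is bounded by the norm of the part of $F$ at frequencies above $b\tau/\log\tau$, plus an exponentially small error. If $\psi$ has finite local energy along $\Hp$, this holds for every $b<\kappa/2$.
\end{introtheorem}

Consequently, if $F$ and all its derivatives are square integrable, a polynomial lower bound for $\mathcal R$ along any sequence of times makes $\psi$ singular at \emph{every} point of $\Hp$. This applies to the data of \cite{DSR}, and equally to any power-law, oscillating or sparse tail with arbitrary smooth angular dependence. By linearity, the radiation field on $\Hp$ of a regular solution determines its $H^\infty$ radiation on $\Ip$ to all polynomial orders.

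Our second result (see Section~\ref{secsharp}) says that the threshold is exact.

\begin{introtheorem}[rough statement]
The constant $\kappa/2$ cannot be increased. The decay rates which Theorem~1 gives for $H^s$ data and for $H^\infty$ data cannot be improved, even among solutions which are smooth up to $\Hp$.
\end{introtheorem}

\subsection{Previous and related work}
The scattering theory that we use is due to Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRSR}. They also proved on Schwarzschild that not all finite-energy scattering data give solutions with finite local energy at $\Hp$, and \cite{DSR} extended this to Kerr. In the other direction, sufficiently fast exponential decay of the data gives a regular horizon, even for the Einstein equations \cite{DHR}. The question of how polynomially decaying data on $\Hp$ and $\Ip$ must be correlated for the solution to be regular was raised in \cite{AAG}.

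The closest work is that of Masaood \cite{Mas}, on Schwarzschild. For solutions supported on finitely many spherical harmonics, with no radiation on $\Hp$, he shows that finite local energy forces $e^{\kappa u/2}F\in L^2$. He also shows that this rigidity fails in general, by constructing regular solutions with unbounded angular support and only polynomial decay. Two ideas that we use appear there: the Paley--Wiener analysis of the transmission coefficient, and the use of its superexponential smallness in $\ell$ to build regular solutions.

Theorem~1 goes beyond \cite{Mas} in three ways. It holds for all $|a|<M$, it needs regularity only near one point and far below $H^1$, and it applies to arbitrary angular support. In particular, rigidity does survive, to all polynomial orders, for $H^\infty$ data. Polynomially decaying examples such as those of \cite{Mas} must therefore have finite Sobolev regularity, and Theorems~1 and~2 give the exact relation between regularity and decay. For a fixed spherical harmonic on Schwarzschild, the result of \cite{Mas} remains the more precise one, since it reaches the endpoint weight and involves no cutoff in time frequency.

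The paper \cite{DSR} contains a second theorem, on the Cauchy horizon. For that problem we refer to \cite{LS,MZ} and, in the nonlinear setting, to \cite{Gur,LS2}. We do not consider the black hole interior here.

\subsection{Inverting the transmission map and the approach of this paper}
As in \cite{DSR}, regularity at $\Hp$ is converted into exponential decay of the radiation transmitted to $\Hm$. The argument of \cite{DSR} then needs only that the transmission map is non-zero. We need to invert it, that is, to make quantitative the uniqueness statement of \cite[Theorem 10]{DRSR} for the ill-posed pair $\Hp\cup\Hm$. There are three ingredients.
\begin{enumerate}[(a)]
\item After a convolution along the generators, the transmitted field is real analytic. Decay on an open set of generators therefore spreads to all of $\Hm$. This rests on a barrier estimate near the threshold of superradiance, related to the observation in \cite{partIII} that superradiant frequencies are not trapped.
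\item At frequencies of size $n$, the inverse of the transmission coefficient is at most $(Cn)^n$ on horizontal lines above the real axis.
\item When $a\neq0$, the spheroidal harmonics depend on the frequency and do not continue analytically in a uniform way. We never continue them. Instead we apply an entire cutoff function to the non-self-adjoint angular operator.
\end{enumerate}
Cutoffs built from Gaussians are familiar from unique continuation for waves \cite{Tat,LL}. The device of adding a variable to obtain an elliptic equation, used in (a), is taken from \cite{LR}.

\subsection{Outline}
Section~\ref{seckerr} fixes coordinates and Section~\ref{secscat} recalls the scattering theory. The main results are stated in Section~\ref{secres}. Section~\ref{secode} contains upper and lower bounds for the transmission coefficient. Theorem~1 is proved in Section~\ref{secpf1} and Theorem~2 in Section~\ref{secpf2}.

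\section{Review of the Kerr spacetime}\label{seckerr}
By scaling we take $M=1$, so $|a|<1$. Set
\[
r_\pm\doteq1\pm\sqrt{1-a^2},\quad \Delta\doteq(r-r_+)(r-r_-),\quad \varpi\doteq\sqrt{r^2+a^2},\quad
\kappa\doteq\frac{r_+-r_-}{2\varpi_+^2},\quad \Omega\doteq\frac a{\varpi_+^2},
\]
where $\varpi_+=\varpi(r_+)$. Note that $0<\kappa\le\frac14$, $|\Omega|\le\frac12$ and $0\le a\Omega\le\frac12$. In Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$ on the exterior $\{r>r_+\}$, with $T=\partial_t$ and $Z=\partial_\varphi$, equation \eqref{wave} reads
\begin{equation}\label{BL}
\partial_r(\Delta\partial_r\psi)-\Delta^{-1}(\varpi^2T+aZ)^2\psi+\big(\slashed\Delta+a^2\sin^2\theta\,T^2+2aTZ\big)\psi=0 .
\end{equation}
Here $\slashed\Delta$ is the Laplacian of the unit sphere.

Let $x=r^*$ be a tortoise coordinate, $dx/dr=\varpi^2/\Delta$. A prime denotes $d/dx$. For $x\le0$, $\Delta$ is comparable to $e^{2\kappa x}$. Put
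\[
u\doteq t-x,\qquad v\doteq t+x,\qquad \vartheta\doteq(\theta,\varphi-\Omega t)\in\Sp .
\]
In the coordinates $(u,v,\vartheta)$, the Hawking field $K=T+\Omega Z$ is $\partial_u+\partial_v$. The Kruskal coordinates $(U_+,V_+,\vartheta)=(e^{-\kappa u},e^{\kappa v},\vartheta)$ are regular up to the horizons. We have $\Hp=\{U_+=0<V_+\}$ and $\Hm=\{V_+=0<U_+\}$, and the generators are labelled by $\vartheta$. The closure $\overline{\Hp}$ includes the bifurcation sphere.

Throughout, $c$ and $C$ are positive constants which may change from line to line. They depend only on $a$ unless we say otherwise.

\section{Scattering theory in the exterior}\label{secscat}

\subsection{Separation of variables}
We identify $\Ip$ with the cylinder $\mathcal C=\R_u\times\Sp_{\theta,\varphi}$, and write $\upphi_{\Ip}=\lim_{r\to\infty}r\psi$ at fixed $(u,\theta,\varphi)$. Unlabelled norms are those of $L^2(\mathcal C)$, and $H^s=H^s(\mathcal C)$, $H^\infty=\bigcap_sH^s$. We measure frequency with the non-negative self-adjoint operator $\Lambda$ given by
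\[
\Lambda^2\doteq-\slashed\Delta-(1+a^2\sin^2\theta)\partial_u^2 .
\]
Up to a multiple of $\partial_u^2$, this is Carter's operator. It is elliptic with $u$-independent coefficients, so $H^s$ is the domain of $\Lambda^s$ for $s\ge0$.

Let $\hat f(\omega)=(2\pi)^{-1/2}\int e^{-i\omega u}f\,du$, and let $L^2_m\subset L^2(\Sp)$ consist of the functions proportional to $e^{im\varphi}$. At frequency $(\omega,m)$, $\Lambda^2$ becomes
\[
A_m(\omega)\doteq-\slashed\Delta+(1+a^2\sin^2\theta)\omega^2\quad\text{on }L^2_m .
\]
For real $\omega$ it has simple eigenvalues $n_{mj}(\omega)^2$, $j\ge|m|$, with orthonormal eigenfunctions $S_{mj}(\omega)$ depending smoothly on $\omega$. By the min-max principle,
\begin{equation}\label{minmax}
j(j+1)+\omega^2\le n_{mj}^2\le j(j+1)+2\omega^2 .
\end{equation}
We write $\hat f_{mj}(\omega)$ for the coefficients of $\hat f(\omega)$ in this basis.

If $A_m(\omega)S=zS$, then $\varpi^{-1}e^{i\omega t}U(x)S$ solves \eqref{BL} exactly when
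\begin{equation}\label{ode}
U''=qU,\qquad q\doteq\frac{\Delta(\lambda+\Upsilon)}{\varpi^4}-k^2 ,
\end{equation}
where
\[
\lambda\doteq z-\omega^2+2a\omega m,\qquad k\doteq\omega+\frac{am}{\varpi^2},\qquad
\Upsilon\doteq\frac{a^2\Delta+2r(r^2-a^2)}{\varpi^4}.
\]
We have $0\le\Upsilon\le C/r$ and $|\partial_r\Upsilon|\le C/r^2$. The value of $k$ at $r_+$ is
\[
\sigma\doteq\omega+m\Omega .
\]
Let $\Uh$ and $\Ui$ be the solutions of \eqref{ode} with $\Uh\sim e^{-i\sigma x}$ as $x\to-\infty$ and $\Ui\sim e^{i\omega x}$ as $x\to\infty$. Their Wronskian and the transmission coefficient are
\[
W(\omega,m,z)\doteq\Uh\Ui'-\Uh'\Ui,\qquad \Tr\doteq\frac{2i\sigma}{W}.
\]
The coefficient $\Tr$ will only be evaluated at real $\omega$ with $\omega\sigma\neq0$ and at $z=n_{mj}(\omega)^2$.

\subsection{Existence of scattering states}
Let $\mathcal X\subset L^2(\mathcal C)$ be the dense subspace of those $F$ with finitely many non-zero coefficients $\hat F_{mj}$, each lying in $C_c^\infty(\R\setminus\{0,-m\Omega\})$. ``Finite energy'' will refer to the degenerate energy of \cite{DRSR}, whose vector field is $K$ near the horizon and $T$ near infinity.

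The following collects what we need from \cite[Theorems 3, 4, 11 and Section 9.1]{DRSR}. The sign of $\omega$ there is opposite to ours.

\begin{oldtheorem}[\cite{DRSR}]\label{scat}
For each $F\in L^2(\mathcal C)$ there is a unique finite-energy solution $\psi=\psi_F$ with vanishing radiation field on $\Hp$ and $\partial_u\upphi_{\Ip}=F$. The map $F\mapsto\psi_F$ is linear and bounded into the energy space, and it commutes with time translations. In particular, on every slice of constant $t$,
\begin{equation}\label{energy}
\int_{-\infty}^0\int_{\Sp}\big(|\partial_u\psi|^2+|\partial_v\psi|^2+e^{2\kappa x}|\slashed\nabla\psi|^2\big)\,d\vartheta\,dx\le C\|F\|^2 .
\end{equation}
For $F\in\mathcal X$,
\begin{equation}\label{rep}
\psi_F=\frac1{\sqrt{2\pi}\,\varpi}\sum_{m,j}\int e^{i\omega t}\,\frac{2}{W}\,\Uh(x)\,\hat F_{mj}(\omega)\,S_{mj}(\omega)\,d\omega .
\end{equation}
Finally, $W\neq0$ and $|\Tr|\le C$ for all real $\omega$ with $\omega\sigma\ne0$ and all $m,j$.
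\end{oldtheorem}

Define $G\in L^2(\mathcal C)$ by $\hat G_{mj}=\Tr\hat F_{mj}$. We will regard $G$ as a function of $u$ and $\vartheta=(\theta,\varphi-\Omega u)$. At fixed $\vartheta$, the derivative $\partial_u$ on $\mathcal C$ is the multiplier $i\sigma$. For $F\in\mathcal X$, \eqref{rep} gives
\begin{equation}\label{trace}
\lim_{v\to-\infty}\varpi_+\partial_u\psi_F(u,v,\vartheta)=G(u,\vartheta)
\end{equation}
uniformly. So $G$ is the derivative of the radiation field on $\Hm$.

For Theorem~2 we also use finite speed of propagation.

\begin{proposition}[{\cite[Proposition 4.2]{DSR}}]\label{speed}
There is a constant $u_\dagger$, fixed by the causal geometry, with the following property. If $\upphi\in H^\infty$ is axisymmetric and vanishes for $u\ge\tau$, then $\psi_{\partial_u\upphi}$ vanishes for $u\ge\tau+u_\dagger$.
\end{proposition}

\section{Precise statements of the main results}\label{secres}

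\subsection{Blow-up at the event horizon}\label{secblow}

\begin{definition}
Let $1<p\le2$. A solution is \emph{$p$-regular} at a point of $\overline{\Hp}$ if its first derivatives in Kruskal coordinates are in $L^p$ on the exterior part of some neighbourhood of that point. It is \emph{weakly regular} at the point if it is $p$-regular for some $p>1$, or H\"older continuous in Kruskal coordinates, with some positive exponent, on such a set.
\end{definition}

Finite local energy is the case $p=2$. Recall that $\mathcal R(\tau)\doteq\|F\|_{L^2(\mathcal C\cap\{u\ge\tau\})}$.

\begin{theorem}\label{thm1}
Let $|a|<M$ and $F\in L^2(\mathcal C)$. Consider the estimate
\begin{equation}\label{main}
\mathcal R(\tau)\le\big\|\mathbf 1_{\{\Lambda>b\tau/\log\tau\}}F\big\|+Ce^{-c\tau}\qquad\text{for all }\tau\ge2,
\end{equation}
where $c,C>0$ may depend on $a$, $F$ and $b$.
\begin{enumerate}[I.]
\item If $\psi_F$ is weakly regular at one point of $\overline{\Hp}$, then \eqref{main} holds for some $b>0$.
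\item If $1<p\le2$ and every generator of $\Hp$ contains a point at which $\psi_F$ is $p$-regular, then \eqref{main} holds for every $0<b<\kappa(1-1/p)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
Suppose that either
\begin{enumerate}[I.]
\item $F\in H^s$ for some $s>0$, and $\limsup_{\tau\to\infty}(\tau/\log\tau)^s\,\mathcal R(\tau)>0$; or
\item $F\in H^\infty$, and $\limsup_{\tau\to\infty}\tau^N\mathcal R(\tau)>0$ for some $N$.
\end{enumerate}
Then $\psi_F$ is not weakly regular at any point of $\overline{\Hp}$. In particular its local energy is infinite near every such point.
\end{corollary}

\begin{proof}
For $F\in H^s$ we have $\|\mathbf 1_{\{\Lambda>L\}}F\|\le L^{-s}\|\mathbf 1_{\{\Lambda>L\}}\Lambda^sF\|=o(L^{-s})$. So I is incompatible with \eqref{main}. Case II implies case I for any $s>\max(N,0)$.
\end{proof}

\begin{corollary}
Let $\psi_1,\psi_2$ be finite-energy solutions with the same radiation field on $\Hp$, both $p$-regular at the same point of $\overline{\Hp}$. Let $F_1,F_2$ be the derivatives of their radiation fields on $\Ip$. If $F_1-F_2\in H^\infty$, then $F_1-F_2$ and all its derivatives are $O(u^{-N})$ as $u\to\infty$, for every $N$.
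\end{corollary}

\begin{proof}
We have $\psi_1-\psi_2=\psi_{F_1-F_2}$, so Corollary~\ref{cor1} gives superpolynomial decay in $L^2$. Interpolate with the $H^\infty$ bounds on unit intervals in $u$.
\end{proof}

\subsection{Sharpness}\label{secsharp}

\begin{theorem}\label{thm2}
Let $|a|<M$. In each of the following cases there is a real axisymmetric $F$ with the stated properties.
\begin{enumerate}[I.]
\item Given $s>0$ and a positive function $\eta(\tau)\to0$: $F\in H^s$, $\psi_F$ extends smoothly to $\Hp$, and
\[
\limsup_{\tau\to\infty}\frac{\mathcal R(\tau)}{\eta(\tau)(\log\tau/\tau)^s}=\infty .
\]
\item Given a positive function $\eta$ which is $O(\tau^{-N})$ for every $N$: $F\in H^\infty$, $\psi_F$ extends smoothly to $\Hp$, and $\limsup_{\tau\to\infty}\mathcal R(\tau)/\eta(\tau)=\infty$.
\item Given $1<p\le2$ and $b>\kappa(1-1/p)$: $F\in L^2$, $\psi_F$ is $p$-regular at every point of $\Hp$, and \eqref{main} fails for all $c,C>0$.
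\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide the endpoint $b=\kappa(1-1/p)$, and we do not identify the best $b$ in part I of Theorem~\ref{thm1}. The estimate \eqref{main} is a necessary condition for regularity, and we do not claim that it is sufficient.
\end{remark}

\section{Bounds for the transmission coefficient}\label{secode}

\subsection{An upper bound for the Wronskian}

\begin{proposition}\label{upper}
On the set $\{0\le\im\omega\le1,\ \omega\ne0,\ z\in\mathbb C\}$, the function $W$ is continuous, entire in $z$, and holomorphic in the interior. If $n\ge2$ and $|\omega|,|m|,|z|^{1/2}\le n$, then
\begin{gather}
|\Uh|+|\Uh'|\le e^{Cn}\quad\text{for }x\le0,\label{Uhor}\\
|W|\le e^{Cn}\big(1+n/|\omega|\big)^{n+1}.\label{Wbound}
\end{gather}
\end{proposition}

\begin{proof}
Write $\Uh=e^{-i\sigma x}h$. Then
\[
h(x)=1+\int_{-\infty}^x\frac{e^{2i\sigma(x-y)}-1}{2i\sigma}\,(q+\sigma^2)h\,dy .
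\]
The kernel is bounded by $x-y$, because $\im\sigma\ge0$. For $y\le0$ we have $|q+\sigma^2|\le Cn^2e^{2\kappa y}$. By induction, the $i$th term of the Volterra series is at most $(Cn^2e^{2\kappa x})^i/((2\kappa)^{i}\,i!)^2$. Summing gives $|h|\le e^{Cn}$, and differentiating the integral equation gives \eqref{Uhor}.

Let $r_0$ be the value of $r$ at $x=0$. Let $x_1$ correspond to $r_1=r_0(1+n/|\omega|)$. Writing $\Ui=e^{i\omega x}h$, we have
\[
h(x)=1+\int_x^\infty\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,(q+\omega^2)h\,dy .
\]
This kernel is bounded by $|\omega|^{-1}$, and $|q+\omega^2|\le Cn^2r^{-2}$. Since $n^2/(|\omega|r_1)\le Cn$, we get $|\Ui|+|\Ui'|\le e^{Cn}$ at $x_1$. Both Volterra series converge locally uniformly in $(\omega,z)$, which proves the continuity and holomorphy.

For $x\ge0$, use $\Delta/\varpi^4\le r^{-2}$ and $|\omega|nr^{-2}\le|\omega|^2+n^2r^{-4}$ to find
\[
|q|\le P^2,\qquad P\doteq\frac nr+C\Big(|\omega|+\frac n{r^{3/2}}\Big).
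\]
The function $y=|\Ui'|+P|\Ui|$ satisfies $|y'|\le(P+|P'|/P)y$, and $P$ is decreasing. As $dx/dr\le1+C/r$ here,
\[
\int_0^{x_1}P\,dx\le n\log(1+n/|\omega|)+Cn,\qquad \frac{P(0)}{P(x_1)}\le C(1+n/|\omega|).
\]
Hence $y(0)\le e^{Cn}(1+n/|\omega|)^{n+1}$. Evaluating $W$ at $x=0$ gives \eqref{Wbound}.
\end{proof}

\subsection{Tunnelling at real frequencies}
Write $\jo=1+|\omega|$.

\begin{proposition}\label{tunnel}
There is $\epsilon>0$ such that, for real $\omega$ with $\omega\sigma\neq0$ and $n=n_{mj}(\omega)$,
\begin{align}
|\Tr|&\le Ce^{-cn}&&\text{if }|\sigma|\le\epsilon n,\label{tun1}\\
|\Tr|&\le (C\jo)^j/j!&&\text{if }m=0.\label{tun2}
\end{align}
\end{proposition}

\begin{proof}
Put $U=\Uh$ and $E=|U'|^2-q|U|^2$. As $x\to\infty$ we have $U\sim\mathfrak ae^{-i\omega x}+\mathfrak be^{i\omega x}$, with $W=2i\omega\mathfrak a$. The flux $\im(\bar UU')=-\sigma$ is constant, so $\omega(|\mathfrak a|^2-|\mathfrak b|^2)=\sigma$. Thus
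\begin{equation}\label{Eends}
E(-\infty)=2\sigma^2,\qquad E(\infty)=|W|^2-2\omega\sigma ,
\end{equation}
and $|\Tr|=|\mathfrak a|^{-1}\le1$ when $m=0$.

In Steps 1--4 we assume $|\sigma|\le\epsilon n$ and $n\ge n_0$. We choose first $\delta$ small, then $\epsilon\le\delta$ small, then $n_0$ large. Note that $|\omega|,|m|\le n$.

\emph{Step 1: $\lambda$ is comparable to $n^2$.} With $S=S_{mj}$ and norms in $L^2(\Sp)$,
\[
\lambda=\|\partial_\theta S\|^2+\Big\|\Big(a\sigma\sin\theta+\frac{(1-a\Omega\sin^2\theta)m}{\sin\theta}\Big)S\Big\|^2 ,
\]
so $\sqrt\lambda\ge\frac12\|\slashed\nabla S\|-|\sigma|$. Also $|\omega|\le|\sigma|+\frac12\|\slashed\nabla S\|$, so $n\le\|\slashed\nabla S\|+\sqrt2|\omega|\le2\|\slashed\nabla S\|+2|\sigma|$. For small $\epsilon$ this gives $n^2/25\le\lambda\le3n^2$.

\emph{Step 2: the inner turning point.} On $r_+<r\le r_++\delta$ we have $\partial_r(\Delta/\varpi^4)\ge c$, $|\partial_rk|\le Cn$ and $|k|\le C\delta n$. Hence $\partial_rq\ge cn^2-C\delta n^2-C>0$. Similarly, $q\ge c\delta n^2-C\delta^2n^2$ on $r_++\delta/2\le r\le r_++\delta$. We now fix $\delta$, so that $q\ge c_1^2n^2$ on this last interval for some $c_1>0$. From here on, constants may depend on $\delta$.

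Since $q(-\infty)=-\sigma^2$, $q$ has exactly one zero $x_-$ in $\{r\le r_++\delta\}$. To its left, $E'=-q'|U|^2\le0$. So
\begin{equation}\label{inner}
|U'(x_-)|\le\sqrt2\,|\sigma| .
\end{equation}

\emph{Step 3: the outer turning point.} Consider a point with $r\ge r_++\delta$ and $q\le0$. There $|\varpi^2k|\ge\sqrt{\Delta\lambda}\ge cn$. Since $\varpi^2k=(r^2-r_+^2)\omega+\varpi_+^2\sigma$, it follows that
\begin{equation}\label{kcomp}
\varpi^2k=(r^2-r_+^2)\,\omega\,(1+O(\epsilon)).
\end{equation}
Put $g=\varpi^4k^2/(\Delta(\lambda+\Upsilon))$, so that $q=k^2(g^{-1}-1)$. At such a point,
\[
\tfrac12\partial_r\log g=\frac{2r(1+O(\epsilon))}{r^2-r_+^2}-\frac{\partial_r\Delta}{2\Delta}+O(n^{-2}r^{-2})
\ge\frac1{r+r_+}-\frac{C\epsilon}r-\frac{C}{n^2r^2}>0 .
\]
Here we used $\partial_r\Delta/(2\Delta)\le1/(r-r_+)$. So once $g\ge1$, it keeps increasing. As $q(\infty)=-\omega^2$, $q$ has exactly one further zero $x_+$, and $\{q>0\}=(x_-,x_+)$.

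On $[x_+,\infty)$ we have
\[
(E/k^2)'=(k^{-2})'|U'|^2-(g^{-1})'|U|^2\ge-|(\log k^2)'|\,E/k^2 .
\]
On this interval $k$ is monotone and, by \eqref{kcomp}, comparable to $\omega$. Gr\"onwall's inequality and \eqref{Eends} give
\begin{equation}\label{outer}
|U'(x_+)|^2=E(x_+)\le CE(\infty)\le C\big(|W|^2+n|\sigma|\big).
\end{equation}

\emph{Step 4: growth under the barrier.} The function $f=|U|$ is positive and satisfies $f''=qf+\sigma^2f^{-3}$. It is therefore convex on $[x_-,x_+]$, and $f'\ge-\sqrt2|\sigma|$ there by \eqref{inner}. Divide the $x$-interval corresponding to $r_++\delta/2\le r\le r_++\delta$ into equal thirds, with endpoints $y_0<y_1<y_2<y_3$. On this interval,
\[
f''\ge(qf)^{3/4}(\sigma^2f^{-3})^{1/4}\ge cn^{3/2}|\sigma|^{1/2}.
\]
As $|\sigma|\le n$ and $n_0$ is large, $f'\ge(n|\sigma|)^{1/2}$ on $[y_1,x_+]$. Hence $f\ge c(n|\sigma|)^{1/2}$ on $[y_2,x_+]$.

Let $J=[y,\tilde y]\subset[y_2,x_+]$, and let $P\ge1$ be a non-increasing $C^1$ function on $J$ with $P^2\le q$. Put $\Theta=\int_JP\,dx$. The function $h(x)=\cosh\int_y^xP$ satisfies $h''\le qh$ and $h'(y)=0$. So $f'h-fh'$ is non-decreasing and non-negative. It follows that $f/h\ge f(y)$ and $f'\ge f(y)h'$ on $J$. By convexity,
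\[
|U'(x_+)|\ge f'(x_+)\ge f'(\tilde y)\ge c(n|\sigma|)^{1/2}\sinh\Theta .
\]
If $\Theta$ exceeds a fixed constant, comparison with \eqref{outer} gives $|W|^2\ge cn|\sigma|e^{2\Theta}\ge c\sigma^2e^{2\Theta}$. Otherwise we use $|\Tr|\le C$. In both cases,
\begin{equation}\label{WKB}
|\Tr|\le Ce^{-\Theta}.
\end{equation}

\emph{Step 5: conclusion.} Taking $J=[y_2,y_3]$ and $P=c_1n$ proves \eqref{tun1} for $n\ge n_0$. For $n<n_0$ it follows from $|\Tr|\le C$.

Now let $m=0$, so that $\sigma=k=\omega$ and $\lambda\ge j^2$. Fix $R\ge r_++\delta$ so large that $\sqrt\Delta/\varpi^2\ge r^{-1}-\frac12Rr^{-2}$ for $r\ge R$. If $j\ge C_1\jo$ with $C_1$ large, Steps 1--4 apply, and we take
\[
P=j\big(r^{-1}-\tfrac12Rr^{-2}\big)-|\omega|\qquad\text{on }R\le r\le j/(4\jo).
\]
This function is non-increasing and satisfies $P\ge1$ and $q\ge(P+|\omega|)^2-\omega^2\ge P^2$. Since $dx/dr\ge1$, we have $\Theta\ge j\log(j/(4R\jo))-j$, and \eqref{WKB} gives \eqref{tun2}. If $j<C_1\jo$, then \eqref{tun2} follows from $|\Tr|\le1$.
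\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{secpf1}
Write $\psi=\psi_F$. In Section~\ref{secweak} we pass from regularity at $\Hp$ to weak decay of $G$ on a set of generators. In Section~\ref{secana} we upgrade this to a weighted bound on all of $\Hm$. In Section~\ref{secinv} we invert the transmission map, and in Section~\ref{secend} we conclude. Constants in Sections~\ref{secweak} and~\ref{secana} may depend on $\psi$.

\subsection{From the future horizon to the past horizon}\label{secweak}

\begin{lemma}\label{weak}
Let $I\subset\R$ be a bounded open interval and $O\subset\Sp$ an open disc. On the set $\{0<U_+<U_0,\ v\in I,\ \vartheta\in O\}$, suppose that either $\partial_{U_+}\psi\in L^p$ with $1<p\le2$, or $\psi\in C^\alpha$ with $0<\alpha\le\frac12$. Put $\gamma_0=\kappa(1-1/p)$ or $\gamma_0=\kappa\alpha$ respectively. Then for all $\tau\in\R$ and $\xi\in C^1_c((\tau-1,\tau+1)\times O)$,
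\begin{equation}\label{weakest}
\Big|\int G\xi\,du\,d\vartheta\Big|\le Ce^{-\gamma_0\tau}\|\xi\|_{C^1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $G\in L^2$, we may assume that $\tau$ is large. Fix $\beta\in C_c^\infty(I)$ with $\int\beta=1$, and put $B(v)=\int_v^\infty\beta$. We claim that for every $F\in L^2$,
\begin{equation}\label{compare}
\Big|\int\beta\xi\,\partial_u\psi\,du\,dv\,d\vartheta-\varpi_+^{-1}\int G\xi\,du\,d\vartheta\Big|\le Ce^{-\kappa\tau/2}\|\xi\|_{C^1}\|F\| .
\end{equation}
Both integrals are continuous in $F$, so we may take $F\in\mathcal X$. Then $\psi$ and its derivatives are bounded in $\{x\le0\}$. By \eqref{trace}, the difference in \eqref{compare} equals $\int B\xi\,\partial_v\partial_u\psi$.

Multiply \eqref{BL} by $\Delta/\varpi^4$, and use $T+a\varpi^{-2}Z=K+O(\Delta)Z$ and $\varpi'=O(\Delta)$. For $x\le0$ this gives
\[
4\partial_u\partial_v\psi=(K^2-\partial_x^2)\psi=\sum c_{il}D_iD_l\psi+\sum c_lD_l\psi .
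\]
The $D_i$ range over $\partial_u$, $\partial_v$ and the three rotation fields in $\vartheta$. The coefficients and their first derivatives are $O(e^{2\kappa x})$. After one integration by parts,
\[
\Big|\int B\xi\,\partial_v\partial_u\psi\Big|\le C\|\xi\|_{C^1}\sum_l\int_{\{|u-\tau|<1,\ v\le\sup I\}}e^{2\kappa x}|D_l\psi|\,dt\,dx\,d\vartheta .
\]
In this region $t\le\tau/2+C$ and $|x-(t-\tau)|<1$. By \eqref{energy} and Cauchy--Schwarz, the integral at fixed $t$ is at most $Ce^{\kappa(t-\tau)}\|F\|$. Integrating in $t$ proves \eqref{compare}.

It remains to bound the first integral in \eqref{compare}. In the first case, $|\partial_u\psi|\,du=|\partial_{U_+}\psi|\,dU_+$, and the support of $\beta\xi$ has Kruskal volume $O(e^{-\kappa\tau})$. H\"older's inequality gives the bound $Ce^{-\gamma_0\tau}\|\xi\|_{C^0}$. In the second case, the integral equals $-\int\beta\,\partial_u\xi\,(\psi-\psi|_{U_+=0})$, which is at most $Ce^{-\gamma_0\tau}\|\xi\|_{C^1}$. As $\gamma_0\le\kappa/2$, \eqref{weakest} follows.
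\end{proof}

\subsection{Analyticity of the transmitted field}\label{secana}
We smooth $G$ along the generators by setting
\[
G^\flat(u,\vartheta)\doteq\frac\kappa\pi\int_\R\sech(\kappa y)\,G(u-y,\vartheta)\,dy .
\]
Equivalently,
\begin{equation}\label{flat}
\hat G^\flat_{mj}=\sech\Big(\frac{\pi\sigma}{2\kappa}\Big)\,\Tr\,\hat F_{mj}.
\end{equation}

\begin{lemma}\label{analytic}
The function $G^\flat$ is real analytic. In a fixed finite analytic atlas for $\vartheta$, there are $C,\rho>0$ such that $|\partial^\alpha G^\flat|\le C\rho^{-|\alpha|}|\alpha|!$ for all multi-indices $\alpha$, uniformly in $u$.
\end{lemma}

\begin{proof}
The multiplier in \eqref{flat} is at most $Ce^{-cn_{mj}}$. This follows from \eqref{tun1} if $|\sigma|\le\epsilon n_{mj}$, and from the decay of $\sech$ and the boundedness of $\Tr$ otherwise. So $e^{c\Lambda}G^\flat\in L^2$.

The function $\Phi(y)=\cosh(y\Lambda)G^\flat$ is then bounded in $L^2(\mathcal C)$ for $|y|<c$ and solves $(\partial_y^2-\Lambda^2)\Phi=0$. This equation is elliptic, has analytic coefficients, and is invariant under translation in $u$ at fixed $\vartheta$. The interior analytic estimates for elliptic equations \cite{MN} give the claimed bounds for $\Phi(0)=G^\flat$, uniformly in $u$.
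\end{proof}

We recall the propagation of smallness for analytic functions (\cite{Ves}; see \cite[Theorem 4]{AEWZ}). Suppose that $|\partial^\alpha f|\le N(\rho R)^{-|\alpha|}|\alpha|!$ on a ball $B_{2R}$, where $0<\rho\le1$, and that $\mathcal E\subset B_R$ has positive measure. Then
\begin{equation}\label{small}
\sup_{B_R}|f|\le C\Big(\frac1{|\mathcal E|}\int_{\mathcal E}|f|\Big)^{\varsigma}N^{1-\varsigma},
\end{equation}
where $C$ and $\varsigma\in(0,1)$ depend only on $\rho$, $|\mathcal E|/|B_R|$ and the dimension.

\begin{proposition}\label{expdecay}
In case I of Theorem~\ref{thm1}, $e^{\gamma u}G^\flat\in L^2$ for some $\gamma\in(0,\kappa/2)$. In case II, this holds for every $0<\gamma<\kappa(1-1/p)$.
\end{proposition}

\begin{proof}
Every neighbourhood of a point of $\overline{\Hp}$ contains a set of the form used in Lemma~\ref{weak}. Since $\gamma_0<\kappa$, the function $e^{\gamma_0y}\sech(\kappa y)$ is integrable. Hence \eqref{weakest} also holds for $G^\flat$.

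Fix $\zeta\in C_c^\infty((-1,1)\times O)$ and let $\zeta_\tau$ be its translate by $\tau$. As $H^3\subset C^1$, we get $\|\zeta_\tau G^\flat\|_{H^{-3}}\le Ce^{-\gamma_0\tau}$. By Lemma~\ref{analytic}, $\zeta_\tau G^\flat$ is bounded in every $H^N$, uniformly in $\tau$. Interpolation yields
\begin{equation}\label{local}
\|\zeta_\tau G^\flat\|\le C_\gamma e^{-\gamma\tau}\qquad\text{for all }\tau\ge0,\ \gamma<\gamma_0 .
\end{equation}

In case II, finitely many such discs $O$ cover $\Sp$. So \eqref{local} gives the same decay on all of $[\tau-\frac12,\tau+\frac12]\times\Sp$.

In case I, we start from \eqref{local} and apply \eqref{small} along finitely many chains of overlapping balls which cover $[\tau-\frac12,\tau+\frac12]\times\Sp$. The chains can be chosen to translate with $\tau$. This gives $|G^\flat|\le Ce^{-\gamma'\tau}$ there, for some $\gamma'>0$.

In both cases we sum over positive integers $\tau$, and use $G^\flat\in L^2$ in the remaining region.
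\end{proof}

\subsection{Inverting the transmission map}\label{secinv}
For $L\ge2$ define the entire function
\[
\chi_L(z)\doteq\frac1{\sqrt\pi}\int_0^\infty\exp\Big(-\Big(y+\frac{z-L^2}L\Big)^2\Big)dy .
\]
On the real line $0\le\chi_L\le1$. Directly from the definition,
\begin{gather}
1-\chi_L(n^2)\le e^{-(L-n)^2}\qquad\text{for }0\le n\le L,\label{chi1}\\
|\chi_L(z)|\le\exp\Big(\frac{(\im z)^2-(\re z-L^2)_+^2}{L^2}\Big).\label{chi2}
\end{gather}

\begin{proposition}\label{invert}
Let $0<\gamma<\kappa/2$ and suppose that $e^{\gamma u}G^\flat\in L^2$. Then for all $L\ge2$,
\[
\|e^{\gamma u}\chi_L(\Lambda^2)F\|\le(CL)^L\,\|e^{\gamma u}G^\flat\| ,
\]
where $C$ depends only on $a$ and $\gamma$.
\end{proposition}

\begin{proof}
Fix $m$. We denote by $F_m$ and $G^\flat_m$ the components of $F$ and $G^\flat$ in $L^2(\R;L^2_m)$. All bounds will be uniform in $m$.

\emph{Step 1: an operator-valued multiplier.} Let $\omega\ne0$ lie in the strip $0\le\im\omega\le\gamma$, and put $s=\re\omega$. Since $\gamma\le\frac18$, the numerical range of $A_m(\omega)$ lies in $\{\re z\ge m^2+s^2-1,\ |\im z|\le|s|\}$. Let $\Gamma$ be the positively oriented boundary of the larger half-strip
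\[
\mathcal S=\{\re z\ge m^2+s^2-2,\ |\im z|\le|s|+1\}.
\]
The operator $A_m(\omega)$ is a bounded perturbation of $-\slashed\Delta$, and $\Gamma$ has distance at least $1$ from its numerical range. So $\|(z-A_m(\omega))^{-1}\|\le1$ on $\Gamma$. Define
\[
\mathcal M(\omega)\doteq\frac{\cosh(\pi\sigma/2\kappa)}{2\pi i}\int_\Gamma\chi_L(z)\,W(\omega,m,z)\,(z-A_m(\omega))^{-1}\,dz .
\]

For $z\in\mathcal S$ put $\nu=(\re z+2)^{1/2}$ and $n=\nu+2$. Then $|\im z|\le\nu+1$ and $|\omega|,|m|,|z|^{1/2}\le n$. If $\nu\ge L+2$, then $\re z-L^2\ge(\nu-L-1)(\nu+L)$. The exponent in \eqref{chi2} is then at most
\[
\frac{(\nu+L)^2}{L^2}\big(1-(\nu-L-1)^2\big)\le1-(\nu-L-1)^2 .
\]
If $\nu\le L+2$, it is at most $7$. Thus
\[
|\chi_L(z)|\le Ce^{-(n-L-3)_+^2}\qquad\text{on }\mathcal S.
\]

Put $\varrho=\log(1+1/|\omega|)$. We combine the last bound with \eqref{Wbound}, with $|\cosh(\pi\sigma/2\kappa)|\le e^{Cn}$, and with $\int_\Gamma n^{-4}|dz|\le C$. The result is
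\[
\log\|\mathcal M(\omega)\|\le\sup_{n\ge2}\Big((n+1)(\log n+\varrho+C)-(n-L-3)_+^2\Big).
\]
It suffices to consider $n=L+3+y$ with $y\ge0$. The expression is then at most
\[
L\log L+L(\varrho+C)+(4+y)\big(\log L+\varrho+C+\log(4+y)\big)-y^2 .
\]
Maximising over $y$ gives
\begin{equation}\label{Mbound}
\log\|\mathcal M(\omega)\|\le L\log L+CL(1+\varrho)+C\varrho^2 .
\end{equation}

By Cauchy's theorem, the contour can be held fixed when $\omega$ varies slightly. So $\mathcal M$ is holomorphic in the open strip and continuous on its closure away from $\omega=0$. For real $\omega$, $\mathcal M(\omega)$ multiplies $S_{mj}$ by $\cosh(\pi\sigma/2\kappa)\,\chi_L(n_{mj}^2)\,W$. By \eqref{flat},
\begin{equation}\label{identity}
\mathcal M(\omega)\,\hat G_m^\flat(\omega)=2i\sigma\,\chi_L(A_m(\omega))\,\hat F_m(\omega)\qquad\text{for a.e. real }\omega .
\end{equation}

\emph{Step 2: removing the singularities at $\omega=0$ and $\sigma=0$.} Both $G^\flat_m$ and $e^{\gamma u}G^\flat_m$ are in $L^2$. By the Paley--Wiener theorem, $\hat G^\flat_m$ belongs to the $L^2_m$-valued Hardy space of the strip. Its values on the line $\im\omega=\gamma$ are the Fourier transform of $e^{\gamma u}G^\flat_m$.

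For $\varepsilon>0$ put
\[
\mathcal M_\varepsilon(\omega)\doteq\frac{\exp\big(-\varepsilon(-i\omega)^{-1/2}\big)}{2i(\sigma+i\varepsilon)}\,\mathcal M(\omega),
\]
with the principal branch of the square root. In the strip, $\re(-i\omega)^{-1/2}\ge|2\omega|^{-1/2}$. As $\omega\to0$, this dominates the term $\varrho^2$ in \eqref{Mbound}. So $\mathcal M_\varepsilon$ is bounded and continuous on the closed strip, and holomorphic inside. On $\im\omega=\gamma$ we have $\varrho\le C$ and $|\sigma+i\varepsilon|\ge\gamma$. Hence $\|\mathcal M_\varepsilon\|\le(CL)^L$ on that line, uniformly in $\varepsilon$.

Therefore $\mathcal M_\varepsilon\hat G_m^\flat$ is again in the Hardy space. It is the Fourier transform of a function $F_{m,\varepsilon}$ with
\[
\|e^{\gamma u}F_{m,\varepsilon}\|\le(CL)^L\|e^{\gamma u}G^\flat_m\| .
\]
By \eqref{identity}, on the real line
\[
\hat F_{m,\varepsilon}=\frac{\sigma}{\sigma+i\varepsilon}\,\exp\big(-\varepsilon(-i\omega)^{-1/2}\big)\,\chi_L(A_m(\omega))\hat F_m .
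\]
The scalar factor has modulus at most $1$ and tends to $1$ almost everywhere as $\varepsilon\to0$. So $F_{m,\varepsilon}\to\chi_L(\Lambda^2)F_m$ in $L^2$. Fatou's lemma and summation over $m$ finish the proof.
\end{proof}

\subsection{Conclusion}\label{secend}
Let $\gamma$ be as in Proposition~\ref{expdecay} and let $0<b<\gamma$. For large $\tau$, put $L_0=b\tau/\log\tau$ and $L=L_0+L_0^{2/3}$. Split $F=\chi_L(\Lambda^2)F+(1-\chi_L(\Lambda^2))F$. Proposition~\ref{invert} and \eqref{chi1} give
\[
\mathcal R(\tau)\le(CL)^Le^{-\gamma\tau}\|e^{\gamma u}G^\flat\|+\big\|\mathbf 1_{\{\Lambda>L_0\}}F\big\|+e^{-L_0^{4/3}}\|F\| .
\]
We have $L\log(CL)=(b+o(1))\tau$ and $L_0^{4/3}/\tau\to\infty$. This proves \eqref{main} for large $\tau$, and for bounded $\tau$ it is trivial. In case II, $\gamma$ may be taken arbitrarily close to $\kappa(1-1/p)$. Theorem~\ref{thm1} is proved. \qed

\section{Proof of Theorem~\ref{thm2}}\label{secpf2}
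In this section everything is axisymmetric, and we drop the index $m=0$. We first show that a pulse of angular momentum $\ell$ has size about $\ell^{-\ell}$ near the horizon. We then add up translates of such pulses.

\subsection{A single pulse}
Let $Y_\ell$ be the real normalised axisymmetric spherical harmonic of degree $\ell\ge2$. Put
\[
g_\ell(u)\doteq\ell^{-1/4}e^{-u^2/\ell}\cos u,\qquad \upphi_\ell\doteq g_\ell Y_\ell,\qquad \psi_\ell\doteq\psi_{\partial_u\upphi_\ell}.
\]
Uniformly in $\ell$,
\begin{equation}\label{profile}
\|\partial_u^kg_\ell\|_{L^2(\R)}\le C_k,\qquad\|\partial_ug_\ell\|_{L^2(0,\infty)}\ge c,\qquad
|\hat g_\ell(\omega)|\le C\ell^{1/4}e^{-\ell(|\omega|-1)^2/4}.
\end{equation}
Below, $\partial^\alpha$ denotes any product of $\partial_u$, $\partial_v$ and rotation fields.

When $a\neq0$, the pulse has components on lower spheroidal modes, which tunnel more easily. The next lemma shows that these components are small enough.

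\begin{lemma}\label{mixing}
For real $\omega$ and $j\le\ell$, we have $|\langle Y_\ell,S_j(\omega)\rangle|\le e^{2\ell}(\jo/\ell)^{\ell-j}$.
\end{lemma}

\begin{proof}
We may assume $j<\ell$ and $\jo\le\ell$. By \eqref{minmax}, $(-\slashed\Delta-j(j+1))S_j=QS_j$, where $Q$ is a quadratic polynomial in $\cos\theta$ with $|Q|\le\omega^2$. Let $t_i\le1$ be the norm of the projection of $S_j$ to degrees $\ge i$. Multiplication by $Q$ raises degrees by at most two. Hence $(i-j)^2t_i\le\omega^2t_{i-2}$ for $i>j$.

Iterating $h=\lceil(\ell-j)/2\rceil$ times from $i=\ell$ gives $t_\ell\le\omega^{2h}/(h!)^2$. Finally, $h!\ge\ell^he^{-\ell}$ and $2h\ge\ell-j$.
\end{proof}

\begin{proposition}\label{pulse}
For every $\mu>0$ and every $\alpha$, in the region $\{x\le0\}$,
\[
|\partial^\alpha\psi_\ell|\le C_{\alpha,\mu}\exp\big(-\mu u-\ell\log\ell+C_\mu\ell\sqrt{\log\ell}\,\big).
\]
\end{proposition}

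\begin{proof}
\emph{A bound at all times.} For $m=0$ we have $2i\omega/W=\Tr$. So \eqref{rep} becomes
\[
\psi_\ell=\frac1{\sqrt{2\pi}\,\varpi}\sum_j\int e^{i\omega t}\,\Tr\,\Uh\,\hat g_\ell(\omega)\,\langle Y_\ell,S_j\rangle S_j\,d\omega .
\]
The estimates which follow show that this converges absolutely for $x\le0$. The formula thus extends from $\mathcal X$ to the present data by dominated convergence.

By \eqref{Uhor}, the equation \eqref{ode} and elliptic estimates for $S_j$, we have for $x\le0$
\[
|\partial^\alpha(\varpi^{-1}e^{i\omega t}\Uh S_j)|\le C_\alpha e^{C(j+\jo)}.
\]
By \eqref{tun2} and Lemma~\ref{mixing},
\begin{align*}
\sum_je^{Cj}|\Tr|\,|\langle Y_\ell,S_j\rangle|
&\le e^{2\ell}\Big(\frac\jo\ell\Big)^{\ell}\sum_{j\le\ell}\frac{(C\ell)^j}{j!}+\sum_{j>\ell}\frac{(C\jo)^j}{j!}\\
&\le\Big(\frac{C\jo}\ell\Big)^{\ell}e^{C\jo}.
\end{align*}
By \eqref{profile}, $\int\jo^\ell e^{C\jo}|\hat g_\ell|\,d\omega\le C^\ell$. Therefore
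\begin{equation}\label{alltimes}
|\partial^\alpha\psi_\ell|\le C_\alpha(C/\ell)^\ell .
\end{equation}

\emph{A bound at late times.} We first note that for any axisymmetric $\upphi\in H^\infty$,
\begin{equation}\label{Ck}
\sup_{x\le0}|\partial^\alpha\psi_{\partial_u\upphi}|\le C_\alpha\|\upphi\|_{H^{N(\alpha)}}.
\end{equation}
Indeed, $\psi_{\partial_u\upphi}=T\psi_\upphi$, and $T=K$ on axisymmetric functions. So \eqref{energy} bounds both $\psi_{\partial_u\upphi}$ and its $x$-derivative in $L^2(dx\,d\vartheta)$ on each slice. By \eqref{rep}, we may commute with $T$ and with $\slashed\Delta+a^2\sin^2\theta\,T^2$. Elliptic estimates on $\Sp$ then control all time and angular derivatives, and \eqref{BL} controls the higher $x$-derivatives. Sobolev's inequality gives \eqref{Ck}.

Let $\zeta(u)$ be smooth, equal to $0$ for $u\le0$ and to $1$ for $u\ge1$. Let $y\ge0$. By Proposition~\ref{speed}, replacing $\upphi_\ell$ by $\zeta(u-y)\upphi_\ell$ does not change the solution in $\{u\ge y+1+u_\dagger\}$. The new datum has $H^N$ norm at most $C_N\ell^Ne^{-y^2/(2\ell)}$. By \eqref{Ck},
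\begin{equation}\label{late}
|\partial^\alpha\psi_\ell|\le C_\alpha2^\ell e^{-y^2/(2\ell)}\qquad\text{at }u=y+1+u_\dagger .
\end{equation}

\emph{Combining the bounds.} Write $u=y+1+u_\dagger$. If $y\le2\ell\sqrt{\log\ell}$, the claim follows from \eqref{alltimes}. Otherwise $e^{-y^2/(4\ell)}\le\ell^{-\ell}$, while $e^{\mu y-y^2/(4\ell)}\le e^{\mu^2\ell}$. The claim then follows from \eqref{late}.
\end{proof}

\subsection{Construction of the radiation fields}
Let $\ell_j\ge2$ be strictly increasing, let $\tau_j\to\infty$, and let $(c_j)$ be a positive square-summable sequence. Put
\[
F_j\doteq(\partial_ug_{\ell_j})(u-\tau_j)\,Y_{\ell_j},\qquad F\doteq\sum_jc_jF_j .
\]
The $F_j$ are orthogonal on each sphere. By \eqref{profile},
\begin{equation}\label{sizes}
\mathcal R(\tau_j)\ge c\,c_j,\qquad\|F\|_{H^s}^2\le C_s\sum_jc_j^2\ell_j^{2s}.
\end{equation}

Suppose that $\mu>0$ satisfies $\limsup_j\mu\tau_j/(\ell_j\log\ell_j)<1$. By time-translation invariance and Proposition~\ref{pulse}, in $\{x\le0\}$,
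\[
e^{\mu u}|\partial^\alpha\psi_F|\le C_{\alpha,\mu}\sum_jc_j\exp\big(\mu\tau_j-\ell_j\log\ell_j+C_\mu\ell_j\sqrt{\log\ell_j}\,\big)<\infty .
\]
Near any point of $\Hp$, the Kruskal derivatives of $\psi_F$ of order $k$ are therefore $O(U_+^{\mu/\kappa-k})$. This has two consequences.
\begin{enumerate}[(i)]
\item If $\mu>\kappa(1-1/p)$, then $\psi_F$ is $p$-regular at every point of $\Hp$.
\item If $\tau_j=o(\ell_j\log\ell_j)$, then every $\mu$ is allowed, and $\psi_F$ extends smoothly to $\Hp$.
\end{enumerate}

\emph{Part I.} Take $\tau_j=j^{-1}\ell_j\log\ell_j$ and $c_j=2^{-j}\ell_j^{-s}$. Choose $\ell_j$ so large that $\tau_j\ge\ell_j$ and $\eta(\tau_j)\le4^{-j}(2j)^{-s}$. Then $F\in H^s$ and (ii) applies. Since $\tau_j\le\ell_j^2$, we have $\ell_j\le2j\tau_j/\log\tau_j$. So \eqref{sizes} gives
\[
\mathcal R(\tau_j)\ge c\,2^{-j}(2j)^{-s}(\log\tau_j/\tau_j)^s\ge c\,2^j\,\eta(\tau_j)(\log\tau_j/\tau_j)^s .
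\]

\emph{Part II.} Take $\ell_j=\tau_j=j$ and $c_j=j\eta(j)$, for $j\ge2$. Then $F\in H^\infty$, (ii) applies, and $\mathcal R(j)\ge cj\eta(j)$.

\emph{Part III.} Fix $\kappa(1-1/p)<\mu<b'<b$. Take $\tau_j=\ell_j\log\ell_j/b'$ and $c_j=2^{-j^2}$, so that (i) applies. Put $L_j=b\tau_j/\log\tau_j$, and note that $L_j/\ell_j\to b/b'>1$. Choose the $\ell_j$ inductively, so large that $\tau_j\ge j^3$ and
\[
\sum_{i<j}c_i\big\|\mathbf 1_{\{\Lambda>L_j\}}F_i\big\|\le c_j/j .
\]
By \eqref{profile}, $\|(\Lambda^2-\ell_j(\ell_j+1))F_j\|\le C$. Hence, for large $j$,
\[
\|\mathbf 1_{\{\Lambda>L_j\}}F_j\|\le\frac{C}{L_j^2-\ell_j(\ell_j+1)}\to0 .
\]
Moreover $\sum_{i>j}c_i=o(c_j)$, and $e^{-c\tau_j}=o(c_j)$ for every $c>0$. The right side of \eqref{main} at $\tau=\tau_j$ is thus $o(c_j)$. By \eqref{sizes}, the left side is at least a fixed multiple of $c_j$. So \eqref{main} fails, and Theorem~\ref{thm2} is proved. \qed

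\end{document}
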